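\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\LH}{\mathbb{L}}
\newcommand*{\W}{\mathcal{W}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\HH}{\mathsf{H}}
\newcommand*{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Equiangular lines and quantum $SU(3)$]{Equiangular lines and Kac type deformations of quantum $SU(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact quantum groups of Kac type which are monoidally equivalent to $SU_q(3)$ or $PSU_q(3)$ with $q<1$. Every system of $N^2$ equiangular lines in $\CC^N$, $N\geq 4$, has a quantum symmetry group which is monoidally equivalent to $PSU_q(3)$ for $q^2+1+q^{-2}=N$. Conversely, every doubly transitive quantum permutation group which is monoidally equivalent to $PSU_q(3)$ arises in this way. Lines with a suitable symmetry of order three, which exist for instance for $N=7$, yield examples for $SU_q(3)$ itself. The duals of all these quantum groups have property (T), and their von Neumann algebras are $\mathrm{II}_1$ factors. \\
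The construction rests on the observation that the equations for equiangular lines are Kuperberg's relations for $A_2$-webs. The structural results are obtained by transport along the monoidal equivalence, following the strategy used by Voigt for free orthogonal quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

Two compact quantum groups are monoidally equivalent if their representation categories agree as abstract $C^*$-tensor categories. The basic example, due to Banica \cite{Banicafo} and Bichon, De Rijdt and Vaes \cite{BdRV}, is the pair formed by the free orthogonal quantum group $O_N^+$ and $SU_q(2)$, where $q+q^{-1}=-N$. For $N>2$ the two partners are very different. The first is of Kac type and has a nonamenable dual, whereas the second is not of Kac type and has an amenable dual. Voigt \cite{Voigt} turned this contrast into a method. He showed that actions on $C^*$-algebras, torsion-freeness and equivariant $KK$-theory pass through a monoidal equivalence, and he settled the Baum-Connes conjecture for the dual of $O_N^+$ by working with $SU_q(2)$.

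In this paper we address the question whether $SU_q(3)$ has a partner of the same kind. That is, we ask for a compact quantum group of Kac type which is monoidally equivalent to $SU_q(3)$, or to its adjoint form $PSU_q(3)$, for some $q\in(0,1)$. By a theorem of Arano \cite{Arano}, the dual of such a quantum group would have property (T). To the best of our knowledge no example has been found so far. The fiber functors studied in \cite{Ohn}, \cite{NY} preserve classical dimensions, so they do not give quantum groups of Kac type for $q<1$. The same conclusion holds for those obtained by restricting to a Levi subgroup and applying \cite{BdRV}. C.~Jones \cite{CJones} constructed fiber functors of large dimension in type $A_2$ from triangle presentations, but these live in positive characteristic. The only example for a simple group of higher rank that we are aware of is sporadic and of type $B_2$. It comes from Jaeger's Higman-Sims state model \cite{Jaeger}, as analysed by Kuperberg \cite{KuperbergHS}.

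We answer the question affirmatively for both forms of the group. The examples come from systems of $N^2$ equiangular lines in $\CC^N$. In quantum information theory these are called symmetric informationally complete measurements, or SICs \cite{Zauner}, \cite{RBSC}. To a SIC $\Psi$ we attach the quantum group $G_\Psi$ of all quantum automorphisms of $M_N(\CC)$ which permute the $N^2$ projections onto the lines. Our main result, theorem \ref{main}, says that for $N\geq4$ the quantum group $G_\Psi$ is monoidally equivalent to $PSU_q(3)$, where
$$
q^2+1+q^{-2}=N.
$$
Theorem \ref{converse} shows conversely that every doubly transitive quantum permutation group which is monoidally equivalent to $PSU_q(3)$ comes from a SIC. In theorem \ref{cyclic} we treat $SU_q(3)$ itself, using SICs with a symmetry of order three. For instance, $SU_q(3)$ is monoidally equivalent to a compact quantum group of Kac type for $q=\sqrt2-1$. This example is verified by hand below.

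Let us be precise about the range of parameters. A partner of Kac type can only exist if $N=q^2+1+q^{-2}$ is an integer. Exact SICs are known for all $N\leq21$ and for many larger $N$, see \cite{ACFW}, \cite{ABGHM}, and for these values our results are unconditional. Zauner \cite{Zauner} conjectured that SICs exist in every dimension. This would make integrality sufficient in the case of $PSU_q(3)$. We do not prove Zauner's conjecture, and we do not obtain an unconditional infinite family. What theorem \ref{converse} provides is a reformulation of the existence of SICs in terms of quantum groups. We remark that $q^2$ is a unit in the field $\mathbb{Q}(\sqrt{(N-3)(N+1)})$, which is familiar from the arithmetic of SICs \cite{AYZ}.

The new quantum groups can be studied in the manner of \cite{Voigt}, by moving each question to the $q$-deformation. In this way we show that their duals have property (T) and that their von Neumann algebras are $\mathrm{II}_1$ factors. In the simply connected case the duals are torsion-free. Unlike the dual of $O_N^+$, they are not $K$-amenable. The first genuinely quantum examples with property (T) are due to Vaes and Valvekens \cite{VV}, by a different construction.

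Our main tool is Kuperberg's calculus of webs \cite{Kuperberg}. The state sum we define can be read as a system of Ocneanu cells on a graph with $N^2+2$ vertices. For $N=2$, where $q$ is a root of unity, this is the orbifold graph $\mathcal{D}^{(6)}$ whose cells appear in \cite{EP}. The weights attached to regions are those of spin models in the sense of V.~Jones \cite{VJones}. The use of positivity to compare two realizations of a diagram category goes back to \cite{Banicafo}.

The paper is arranged as follows. Section \ref{secprelim} collects preliminaries on fiber functors, and section \ref{secsuq3} describes $SU_q(3)$ by webs. In section \ref{secsic} we introduce the quantum symmetry group of a SIC. Section \ref{secstate} contains the state sum and the proof of the main result. The converse is established in section \ref{secconverse}, and the simply connected case is the subject of section \ref{seccyclic}. Section \ref{secapp} is devoted to applications.

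Concerning notation, $\LH(X)$ stands for the operators on a Hilbert space $X$ and $\tr$ for the unnormalized trace. All representations are unitary and finite dimensional. We denote a representation and its underlying Hilbert space by the same letter when convenient, and we use leg numbering.

\section{Compact quantum groups and fiber functors} \label{secprelim}

In this section we fix our conventions and state the results on monoidal equivalence that will be needed. Our general reference is \cite{NT}.

Let $G$ be a compact quantum group with Hopf $*$-algebra $\CC[G]$ and Haar state $\phi$. We write $C^{\mathsf f}(G)$, $C^{\mathsf r}(G)$ and $L^\infty(G)$ for its full, reduced and von Neumann algebraic completions. A representation on $W$ is a unitary $u=u^W\in\LH(W)\otimes\CC[G]$ with $(\id\otimes\Delta)(u)=u_{12}u_{13}$. The tensor product of $u$ and $v$ is $u_{13}v_{23}$, and $\Rep(G)$ denotes the resulting $C^*$-tensor category. Each representation carries a canonical positive invertible operator $\rho=\rho_W$, whose trace is the quantum dimension. In an eigenbasis of $\rho$ the matrix $(\rho_i^{1/2}\rho_j^{-1/2}u_{ij}^*)$ is unitary. The quantum group is of Kac type if $\phi$ is a trace, or equivalently, if all quantum dimensions equal the ordinary ones. Quantum dimensions depend only on the category $\Rep(G)$.

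We use Tannaka-Krein duality in the following form \cite{Woronowicz}, \cite{BdRV}.

\begin{theorem} \label{TK}
Let $K$ be a compact quantum group and let $\F$ be a unitary tensor functor from $\Rep(K)$ to finite dimensional Hilbert spaces. Then there are a compact quantum group $G$ and a monoidal equivalence $\Rep(K)\to\Rep(G)$ whose composition with the forgetful functor is $\F$.
\end{theorem}

The uniqueness part of Tannaka-Krein duality gives a comparison principle. If $G\subset G'$ are compact matrix quantum groups with the same intertwiners between all tensor products of the fundamental representation and its conjugate, then $G=G'$.

A finite dimensional $G$-$C^*$-algebra is an algebra object in $\Rep(G)$. A monoidal equivalence induces a bijection between such algebras, see \cite{dRV} and \cite[section 8]{Voigt}. The dual of $G$ is torsion-free if every finite dimensional $G$-$C^*$-algebra is a direct sum of algebras $\LH(W)$ with adjoint actions. This property is invariant under monoidal equivalence \cite[section 7]{Voigt}.

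A magic unitary is a square matrix of projections whose rows and columns sum to $1$. The quantum permutation group $S_n^+$ is generated by the universal magic unitary of size $n$, see \cite{Wang}. A representation on $\CC^n$ is a magic unitary iff the multiplication and the unit of the algebra $\CC^n$ are intertwiners \cite{Banicageneric}. Closed quantum subgroups $G\subset S_n^+$ are called quantum permutation groups, and they are of Kac type. We say that $G$ is doubly transitive if its magic unitary $u$ satisfies $\dim\Mor(u,u)=2$.

\section{The quantum group $SU_q(3)$} \label{secsuq3}

In this section we describe the representation category of $SU_q(3)$ by diagrams and derive a criterion for the existence of fiber functors. Throughout the paper we let $q\in(0,1)$ and
$$
N=q^2+1+q^{-2},\qquad\text{so that}\qquad \sqrt{N+1}=q+q^{-1}.
$$

By definition \cite{Woronowicz}, the quantum group $SU_q(3)$ is generated by a representation on $V=\CC^3$ whose third tensor power fixes the vector
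$$
\Omega_q=\sum_{\sigma\in S_3}(-q)^{\ell(\sigma)}\,e_{\sigma(1)}\otimes e_{\sigma(2)}\otimes e_{\sigma(3)}.
$$
All intertwiners between tensor powers of $V$ are obtained from $\Omega_q$ by taking adjoints, tensor products, compositions and linear combinations. The fusion rules are those of $SU(3)$. The operator $\rho_V$ is diagonal with entries $q^{\mp2},1,q^{\pm2}$, so $V$ has quantum dimension $N$. The quotient $PSU_q(3)$ is determined by the representations with highest weight in the root lattice, and these are generated by $V\otimes\overline V$. We write $G_q$ for either $SU_q(3)$ or $PSU_q(3)$. Goffeng \cite{Goffeng} showed that the dual of $SU_q(3)$ is torsion-free.

\begin{lemma} \label{integer}
If $G_q$ is monoidally equivalent to a quantum group of Kac type, then $N$ is an integer.
\end{lemma}
\proof All quantum dimensions must be integers. The representation $V\otimes\overline V$ has quantum dimension $N^2$. By the quantum Weyl formula, the third symmetric power of $V$ has quantum dimension $(N-1)(N^2-N-1)=N^3-2N^2+1$. Both are representations of $PSU_q(3)$. So $N^2$ and $N^3$ are integers, and hence so is $N$. \qed

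\medskip

We now recall webs \cite{Kuperberg}. Let $\epsilon$ and $\delta$ be finite sequences of signs. A web from $\epsilon$ to $\delta$ is an oriented graph embedded in a rectangle, considered up to isotopy, in which every interior vertex is a trivalent source or sink. Closed loops are allowed. The endpoints lie on the bottom and top sides and are labelled by $\epsilon$ and $\delta$, respectively, where $+$ means that the strand points upwards.

Linear combinations of webs form a monoidal $*$-category $\W$. Composition is stacking, the tensor product is juxtaposition, and the adjoint reflects a web in a horizontal line and reverses all orientations. The degree of $\epsilon$ is the sum of its signs modulo $3$. We let $\W_0\subset\W$ be the full subcategory on the objects of degree zero.

The following webs in $\W_0$ will be used repeatedly. For $A=(+,-)$ we let $\eta_A:\emptyset\to A$ be the cup, and we let $\mu_A:A\otimes A\to A$ be the web which joins the two middle strands by a cap. The webs $\eta_B$ and $\mu_B$ for $B=(-,+)$ are defined in the same way. Finally, $\HH:A\to B$ is the web shaped like the letter H, with a sink on the left and a source on the right.

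\begin{definition} \label{defrel}
A linear functor $Z$ on $\W$ or $\W_0$ satisfies the web relations if the following local moves do not change its value.
\begin{itemize}
\item[(L)] A loop bounding an empty disc is erased, and the web is multiplied by $N$.
\item[(B)] A face with two sides is collapsed to a single strand, and the web is multiplied by $\sqrt{N+1}$.
\item[(S)] A face with four sides is removed together with its vertices, and one takes the sum over the two planar ways of joining the four remaining legs in pairs.
\end{itemize}
\end{definition}

These are Kuperberg's relations, with the sign in (B) adjusted to the unitary setting. Up to rotation, relation (S) reads $\HH^*\HH=1+\eta_A\eta_A^*$.

\begin{lemma} \label{standard}
There is a full monoidal $*$-functor $Z_q:\W\to\Rep(SU_q(3))$ which satisfies the web relations and maps the objects $+$ and $-$ to $V$ and $\overline V$.
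\end{lemma}
\proof We send cups and caps to the standard solutions of the conjugate equations for $V$ and their adjoints. We send the source with three upward legs to the positive multiple $\Omega$ of $\Omega_q$ with $\|\Omega\|^2=N\sqrt{N+1}$, and the sink to $\Omega^*$.

This defines a functor provided that $\Omega$ is invariant under rotation. The rotated vector is $\sum\rho_i^{\pm1}\Omega_{ijk}\,e_j\otimes e_k\otimes e_i$. It is a multiple of $\Omega$, since the invariant vectors in $V^{\otimes3}$ form a line. The factor is $1$ because $\rho_2=1$ and $\Omega_{213}=\Omega_{132}$.

Relation (L) holds by construction. A face with two sides gives a scalar endomorphism of $V$ with quantum trace $\|\Omega\|^2$, and this yields (B). Since $V\otimes\overline V$ has two irreducible summands, the image of $\HH^*\HH$ agrees with that of $a+b\,\eta_A\eta_A^*$ for some scalars $a,b$. Closing the four legs in the two possible ways and using (B) we get
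$$
aN+bN^2=(N+1)N=aN^2+bN.
$$
Thus $a=b=1$, which is (S).

By the description of intertwiners above, the functor is full on sequences of plus signs. It is full in general because, by (B), a vertex gives a multiple of an isometry $\overline V\to V\otimes V$. \qed

\begin{prop} \label{criterion}
Let $Z$ be a monoidal $*$-functor from $\W$ to finite dimensional Hilbert spaces which satisfies the web relations. Then there is a compact quantum group $G$, monoidally equivalent to $SU_q(3)$, with representations $u^\epsilon$ on the spaces $Z(\epsilon)$ corresponding to $Z_q(\epsilon)$, such that
$$
\Mor(u^\epsilon,u^\delta)=Z(\W(\epsilon,\delta)).
$$
The same statement holds with $\W_0$ and $PSU_q(3)$ in place of $\W$ and $SU_q(3)$.
\end{prop}
\proof We first claim that $Z$ and $Z_q$ agree on webs without endpoints. In a nonempty web of this kind choose a connected component whose bounded faces contain no other component. If it is not a loop, it is a connected bipartite trivalent planar graph. Its faces then have even length, and Euler's formula gives $\sum_f(6-|f|)=12$. The unbounded face contributes at most $4$, so some bounded face has two or four sides. Hence one of the three relations always applies. The claim follows by induction on the number of vertices and loops.

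Now let $f:\epsilon\to\delta$ be any morphism, and let $\hat f:\emptyset\to\delta\otimes\overline\epsilon$ be obtained by bending the lower endpoints upwards. If $f$ lies in $\W_0$, this operation and its inverse take place within $\W_0$. Therefore $Z(f)=0$ iff $Z(\hat f)=0$, which holds iff the number $Z(\hat f^*\hat f)$ vanishes. The same is true for $Z_q$. By the claim, $Z$ and $Z_q$ have the same kernel.

Since $Z_q$ is full, the rule $Z_q(f)\mapsto Z(f)$ is a unitary tensor functor on the full subcategory of $\Rep(G_q)$ with objects $Z_q(\epsilon)$. Every irreducible representation of $G_q$ is contained in one of these objects. So the functor extends to $\Rep(G_q)$, and theorem \ref{TK} applies. \qed

\section{Equiangular lines and their quantum symmetries} \label{secsic}

This section introduces the quantum groups we are interested in. From now on $N\geq4$ is an integer, except in the proof of theorem \ref{converse}.

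\begin{definition}
A SIC in $\CC^N$ is a family $\Psi=(\psi_a)$ of $N^2$ unit vectors such that the associated rank one projections $P_a$ satisfy
\begin{equation} \label{sic}
\tr(P_aP_b)=|\langle\psi_a,\psi_b\rangle|^2=\frac{N\delta_{ab}+1}{N+1}.
\end{equation}
\end{definition}

The following facts are well known \cite{Zauner}, \cite{RBSC}.

\begin{lemma} \label{design}
The projections $P_a$ form a basis of $M_N(\CC)$. Moreover $\sum_aP_a=N\cdot1$ and
\begin{equation} \label{twodesign}
\sum_a\psi_a(i)\overline{\psi_a(j)}\psi_a(k)\overline{\psi_a(l)}=\frac N{N+1}(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}).
\end{equation}
\end{lemma}
\proof The Gram matrix \eqref{sic} is invertible, so the $P_a$ form a basis. Both $\sum_aP_a$ and $N\cdot1$ have inner product $N$ with every $P_b$, hence they are equal. It follows that
$$
\sum_a\tr(P_ay)P_a=\frac N{N+1}(y+\tr(y)1)
$$
holds for $y=P_b$, and thus for all $y$. Taking $y$ to be a matrix unit gives \eqref{twodesign}. \qed

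\begin{definition} \label{defG}
Let $\Psi$ be a SIC in $\CC^N$. The quantum symmetry group $G_\Psi$ is given by the universal $C^*$-algebra $C^{\mathsf f}(G_\Psi)$ generated by a magic unitary $u=(u_{ab})$ of size $N^2$ such that the linear map
$$
M_N(\CC)\to M_N(\CC)\otimes C^{\mathsf f}(G_\Psi),\qquad P_a\mapsto\sum_bP_b\otimes u_{ba}
$$
is multiplicative.
\end{definition}

Let us express this in terms of intertwiners. Equip $M_N(\CC)$ with the Hilbert-Schmidt inner product, and define $T:\CC^{N^2}\to M_N(\CC)$ by $Te_a=P_a$. By \eqref{sic}, the operator $T^*T$ commutes with every magic unitary. Hence $v=TuT^{-1}$ is unitary. It fixes $1\in M_N(\CC)$ by lemma \ref{design}. The condition in definition \ref{defG} says that matrix multiplication intertwines $v\otimes v$ with $v$. In particular, $G_\Psi$ is a closed quantum subgroup of $S_{N^2}^+$.

\section{A state sum for webs} \label{secstate}

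In this section we associate to a SIC $\Psi$ in $\CC^N$ a functor on $\W_0$, and we use it to determine the representation category of $G_\Psi$.

We colour the regions of a web in $\W_0$ by elements of $\ZZ/3$. The leftmost region has colour $0$, and the colour increases by $1$ when an edge is crossed from its left to its right. This is consistent since all vertices are trivalent sources or sinks. The rightmost region has colour $0$ as well. An edge or loop separating the colours $0$ and $2$ will be called a vector edge. All three colours meet at each vertex. Thus every vertex lies on exactly one region of colour $1$ and on exactly one vector edge.

A state of a web assigns a label $a\in\{1,\dots,N^2\}$ to each region of colour $1$ and a label $i\in\{1,\dots,N\}$ to each vector edge. States of a sign sequence $\epsilon$ of degree zero are defined likewise, with the gaps between the signs in the role of regions. We let $Z_\Psi(\epsilon)$ be the Hilbert space with these states as an orthonormal basis. For example,
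$$
Z_\Psi(A)=\CC^{N^2},\qquad Z_\Psi(B)=\CC^N\otimes\CC^N=M_N(\CC),
$$
where $e_i\otimes e_j$ is identified with the matrix unit $e_{ij}$.

Put $\kappa=(N+1)^{1/4}$. In a given state, a vertex with adjacent labels $a$ and $i$ has weight $\kappa\,\psi_a(i)$ if it is a sink, and weight $\kappa\,\overline{\psi_a(i)}$ if it is a source.

For a web $w$ in the rectangle $R$, let $\Sigma$ be the union of the closed regions of colour $1$. This is a compact surface, and we set
$$
e(w)=\chi(\Sigma)-\tfrac12\chi(\Sigma\cap\partial R),
$$
where $\chi$ is the Euler characteristic. We define the matrix coefficient of $Z_\Psi(w)$ between two boundary states as
\begin{equation} \label{statesum}
N^{-e(w)}\sum_{\text{states}}\ \prod_{\text{vertices}}\text{weight},
\end{equation}
where the sum runs over the states of $w$ which extend the given ones.

\begin{prop} \label{staterel}
Formula \eqref{statesum} defines a monoidal $*$-functor $Z_\Psi$ on $\W_0$ which satisfies the web relations.
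\end{prop}
\proof The formula is invariant under isotopy. If two surfaces are glued along $m$ boundary intervals, then the total Euler characteristic drops by $m$ and the number of boundary intervals drops by $2m$. Hence $e$ is additive under composition. It vanishes on identity webs, so $Z_\Psi$ is a functor. It is monoidal since the outer regions have colour $0$. It preserves adjoints since taking the adjoint keeps the colours and exchanges sources and sinks.

The number $e$ is also additive when a disc is cut out of a web. It therefore suffices to check each relation inside a disc, using \eqref{statesum} for this disc with fixed labels on its boundary. We have to consider all possible colourings.

For (L) there are three cases.
\begin{itemize}
\item If the loop is a vector edge, then summing over its label gives $N$.
\item If its interior has colour $1$, then the loop raises $e$ by $1$ and adds a free label $a$. This gives $N^2/N=N$.
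\item If its exterior has colour $1$, then the loop lowers $e$ by $1$. This gives $N$ again.
\end{itemize}

For (B) assume first that the face has colour $1$. Then the two legs are vector edges, with labels $i$ and $j$, and the face raises $e$ by $1$. By lemma \ref{design} its value is
$$
\kappa^2N^{-1}\sum_a\psi_a(i)\overline{\psi_a(j)}=\sqrt{N+1}\,\delta_{ij}.
$$
If the face has colour $0$ or $2$, then one of its sides is a vector edge, and the other borders a region of colour $1$ with some label $a$. Collapsing the face does not change $e$, and the factor is $\kappa^2\|\psi_a\|^2=\sqrt{N+1}$.

For (S) assume again first that the face has colour $1$. Then the four legs are vector edges, with labels $i,j,k,l$ in cyclic order. By \eqref{twodesign} the value is
$$
\kappa^4N^{-1}\sum_a\psi_a(i)\overline{\psi_a(j)}\psi_a(k)\overline{\psi_a(l)}=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk},
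$$
which is the sum of the two resolutions.

If the face has colour $0$ or $2$, then two opposite sides border regions of colour $1$, with labels $a$ and $b$. The other two sides are vector edges. Each of the two regions is a disc meeting the boundary in one interval, so $e=1$. By \eqref{sic} the value is
$$
\kappa^4N^{-1}|\langle\psi_a,\psi_b\rangle|^2=N^{-1}+\delta_{ab}.
$$
One resolution keeps the two regions apart and has value $N^{-1}$. The other joins them to a strip with $e=0$ and has value $\delta_{ab}$. This finishes the proof. \qed

\medskip

From \eqref{statesum} we read off
\begin{equation} \label{values}
\begin{gathered}
Z_\Psi(\mu_A)(e_a\otimes e_b)=N^{1/2}\delta_{ab}\,e_a,\qquad Z_\Psi(\eta_A)=N^{-1/2}\sum_ae_a,\\
Z_\Psi(\mu_B)(x\otimes y)=xy,\qquad Z_\Psi(\eta_B)=1,\qquad Z_\Psi(\HH)=\kappa^2N^{-1/2}\,T.
\end{gathered}
\end{equation}
The next lemma shows that these operators generate all the others.

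\begin{lemma} \label{generate}
Let $w$ be a web between two tensor products of copies of $A$ and $B$. Up to a nonzero scalar and relation \textup{(B)}, the web $w$ is a composition of tensor products of identities, the webs $\mu_A,\eta_A,\mu_B,\eta_B,\HH$ and their adjoints.
\end{lemma}
\proof No edge separating the colours $1$ and $2$ ends on the boundary. Using (B) backwards, we may assume that no such edge is a loop. These edges are then disjoint arcs, each joining a source to a sink, and they contain all vertices of $w$.

Let $S$ be the union of the closed regions of colours $1$ and $2$. This is a compact planar surface in which the arcs are properly embedded. Cut $S$ along the arcs. Each piece is a regular neighbourhood of a planar graph with vertices of valence one and three. We can choose this graph to have exactly one end on each of the adjacent arcs, and exactly one end on each interval where the piece meets the boundary of the rectangle. Gluing the pieces exhibits $S$ as a regular neighbourhood of a graph which crosses each arc once.

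After an isotopy this graph is in general position with respect to the height function. It then decomposes into trivalent vertices, interior endpoints, maxima, minima and crossings with the arcs. Thickening these parts gives, respectively, $\mu$ or $\mu^*$, $\eta$ or $\eta^*$, $\eta^*\mu$, $\mu^*\eta$, and $\HH$ or $\HH^*$. Here the subscript is $A$ in colour $1$ and $B$ in colour $2$. \qed

\medskip

We can now prove our main result.

\begin{theorem} \label{main}
Let $\Psi$ be a SIC in $\CC^N$ with $N\geq4$, and let $q\in(0,1)$ satisfy $q^2+1+q^{-2}=N$. Then $G_\Psi$ is monoidally equivalent to $PSU_q(3)$, in such a way that the magic unitary corresponds to $V\otimes\overline V$. In particular, $G_\Psi$ is doubly transitive and has the fusion rules of $PSU(3)$.
\end{theorem}
\proof Let $G$ be the quantum group obtained from $Z_\Psi$ by propositions \ref{criterion} and \ref{staterel}. It is generated by the representation $u^A$ on $\CC^{N^2}$, and the operators in \eqref{values} are intertwiners. Hence $u^A$ is a magic unitary, we have $u^B=Tu^AT^{-1}$, and matrix multiplication intertwines $u^B\otimes u^B$ with $u^B$. This means that $G\subset G_\Psi$.

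On the other hand, by section \ref{secsic} the operators in \eqref{values} are intertwiners for $G_\Psi$. By lemma \ref{generate}, so is every operator $Z_\Psi(w)$ between tensor powers of $\CC^{N^2}$. These operators span the intertwiner spaces of $G$. The comparison principle gives $G=G_\Psi$. \qed

\medskip

Exact SICs in all dimensions up to $21$ are available, see \cite{ACFW} and the references there. Together with lemma \ref{integer} we obtain the following.

\begin{cor}
Assume $q^2+1+q^{-2}<22$. Then $PSU_q(3)$ is monoidally equivalent to a compact quantum group of Kac type iff $q^2+1+q^{-2}$ is an integer. If SICs exist in all dimensions, this holds for every $q\in(0,1)$.
\end{cor}

\section{Doubly transitive quantum permutation groups} \label{secconverse}

In this section we show that the lines can be recovered from the quantum group. The first step is to transport the algebra $\CC^n$ to the $q$-deformation.

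\begin{theorem} \label{converse}
Let $G\subset S_n^+$ be doubly transitive and monoidally equivalent to $PSU_q(3)$ for some $q\in(0,1)$. Then $N=q^2+1+q^{-2}$ is an integer, $n=N^2$, and $G=G_\Psi$ for a SIC $\Psi$ in $\CC^N$.
\end{theorem}
\proof Let $\F:\Rep(PSU_q(3))\to\Rep(G)$ be an equivalence, and put $Z=\F\circ Z_q$ on $\W_0$. The $G$-$C^*$-algebra $\CC^n$ corresponds to a finite dimensional $PSU_q(3)$-$C^*$-algebra with two irreducible summands, exactly one of which is trivial. Since the dual of $SU_q(3)$ is torsion-free, this is the algebra $W\otimes\overline W$ for a nontrivial irreducible representation $W$ of $SU_q(3)$.

If $W$ has highest weight $(k,l)$, then $W\otimes\overline W$ contains the irreducibles with highest weights $(0,0)$, $(1,1)$ and $(k+l,k+l)$. Hence $k+l=1$, that is, $W$ is $V$ or $\overline V$. The web relations are invariant under reversal of all orientations, so we may assume $W=V$.

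In the rest of the proof we drop $Z$ from the notation. Then $A$ and $B$ are finite dimensional $G$-$C^*$-algebras with multiplications $\mu_A,\mu_B$ and units $\eta_A,\eta_B$, and $A=\CC^n$. Their inner products are $\langle x,y\rangle=N\tau(x^*y)$, where $\tau=N^{-1}\eta^*$ is a faithful state. As $G$ is of Kac type, both algebras have dimension $N^2$. In particular $n=N^2$.

Write $B=\bigoplus_jM_{m_j}(\CC)$ and $\tau=\sum_j\tr(Q_j\,\cdot\,)$. The relation $\mu_B\mu_B^*=N$ amounts to $\tr(Q_j^{-1})=N^2$ for all $j$. By the Cauchy-Schwarz inequality $\tr(Q_j)\geq m_j^2/N^2$, with equality only if $Q_j$ is scalar. Both sides of this inequality sum to $1$, so $Q_j=m_j/N^2$. Similarly $\tau(e_a)=N^{-2}$ for the minimal projections $e_a\in A$, and this gives $\mu_A^*(e_a)=N\,e_a\otimes e_a$.

Let $\Phi=(N+1)^{-1/2}\,\HH:A\to B$. Relation (B) shows that $\Phi$ and $\Phi^*$ are unital. It also gives
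\begin{equation} \label{idem}
\mu_B(\Phi\otimes\Phi)\mu_A^*=\Phi,
\end{equation}
because the web $\mu_B(\HH\otimes\HH)\mu_A^*$ is $\HH$ with a two-sided face inserted in its horizontal edge. Relation (S) shows that both $\Phi^*\Phi$ and $\Phi\Phi^*$ are given by
\begin{equation} \label{depol}
y\mapsto\frac{y+N\tau(y)1}{N+1}.
\end{equation}
Rotating $\HH$ by half a turn gives $\HH^*$. Hence $\tau(\Phi(x)y)=\tau(x\Phi^*(y))$ for all $x,y$, which means that $\Phi$ preserves the involution.

Define $P_a=N\Phi(e_a)$. By \eqref{idem} these elements are projections. From \eqref{depol} we obtain
\begin{equation} \label{frame}
\tau(P_aP_b)=\frac{N\delta_{ab}+1}{N(N+1)},\qquad\sum_a\tau(P_ay)P_a=\frac{y+N\tau(y)1}{N+1}.
\end{equation}
If $B$ were commutative, then $N^2\tau(P_aP_b)$ would be an integer. For $a\neq b$ this number equals $N/(N+1)$. So $B$ has a block of size $m\geq2$. Let $e_{ij}$ be matrix units of this block and put $t=\tau(e_{11})=m/N^2$. Positivity of $P_a$ gives $|\tau(P_ae_{12})|^2\leq\tau(P_ae_{11})\tau(P_ae_{22})$. Summing over $a$ and using \eqref{frame} we get
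$$
\frac t{N+1}\leq\frac{Nt^2}{N+1},
$$
that is, $m\geq N$. Since $\dim B=N^2$ it follows that $N=m$, $B=M_N(\CC)$ and $\tau=N^{-1}\tr$. By \eqref{frame} the $P_a$ are then the projections of a SIC $\Psi$.

Since $\Phi$ is an intertwiner, the action of $G$ on $B$ is given by the formula in definition \ref{defG}. Hence $G\subset G_\Psi$. By theorem \ref{main} the intertwiner spaces of the two quantum groups have the same dimensions, so $G=G_\Psi$. \qed

\begin{cor}
Let $N\geq4$ be an integer and $q^2+1+q^{-2}=N$. There exist $N^2$ equiangular lines in $\CC^N$ iff $PSU_q(3)$ is monoidally equivalent to a doubly transitive quantum permutation group.
\end{cor}

\section{The simply connected case} \label{seccyclic}

In this section we construct fiber functors on all of $\Rep(SU_q(3))$. For this we use SICs which are orbits of the Heisenberg group and have an additional symmetry.

For a function $\psi:\ZZ/N\to\CC$ let
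$$
C_\psi(k,l)=\sum_t\psi(t)\,\overline{\psi(t+k)}\,\psi(t+k+l)\,\overline{\psi(t+l)}.
$$
A unit vector $\psi$ is called fiducial if
\begin{equation} \label{fiducial}
C_\psi(k,l)=\frac{\delta_{k0}+\delta_{l0}}{N+1}
\end{equation}
for all $k,l$. A Fourier transform in $l$ shows that this holds iff the $N^2$ translates and modulations of $\psi$ form a SIC, see \cite{ADF}.

Assume that $N$ is prime to $3$, that $\theta\in\ZZ/N$ satisfies $\theta^2+\theta+1=0$, and that $\psi$ is a fiducial vector with $\psi(\theta t)=\psi(t)$ for all $t$. The differences of $1,\theta,\theta^2$ are invertible since $(1-\theta)(1-\theta^2)=3$. With $\kappa=(N+1)^{1/4}$ as before we define
$$
\Omega_\psi=\kappa\sum_{s,t\in\ZZ/N}\psi(t)\,e_{s+t}\otimes e_{s+\theta t}\otimes e_{s+\theta^2t}\in(\CC^N)^{\otimes3}.
$$
Let $G^\psi$ be the universal compact quantum group generated by an $N\times N$ matrix $u$ such that $u$ and $\overline u=(u_{ij}^*)$ are unitary and $u^{\otimes3}$ fixes $\Omega_\psi$. It is of Kac type because $\overline u$ is unitary.

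\begin{theorem} \label{cyclic}
Under these assumptions $G^\psi$ is monoidally equivalent to $SU_q(3)$, where $q^2+1+q^{-2}=N$, and $u$ corresponds to $V$.
\end{theorem}
\proof Write $\Omega=\Omega_\psi$. The substitution $t\mapsto\theta t$ shows $\Omega_{abc}=\Omega_{bca}$. We evaluate a web by labelling its edges with elements of $\ZZ/N$ and summing over the interior labels. A source contributes $\Omega_{abc}$, with the labels read clockwise. A sink contributes $\overline{\Omega_{abc}}$, with the labels read counterclockwise. This defines a monoidal $*$-functor $Z$ on $\W$ with $Z(\pm)=\CC^N$, and (L) is clear.

Any two of the indices $a=s+t$, $b=s+\theta t$, $c=s+\theta^2t$ determine $s$ and $t$. Hence
$$
\sum_{b,c}\Omega_{abc}\overline{\Omega_{a'bc}}=\kappa^2\|\psi\|^2\delta_{aa'}=\sqrt{N+1}\,\delta_{aa'},
$$
which is (B). Relation (S) is the identity
\begin{equation} \label{square}
\sum_{b,b',c,c'}\Omega_{a_1bc}\,\overline{\Omega_{a_2b'c}}\,\Omega_{a_3b'c'}\,\overline{\Omega_{a_4bc'}}=\delta_{a_1a_2}\delta_{a_3a_4}+\delta_{a_1a_4}\delta_{a_2a_3}.
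\end{equation}
To prove it, let $(s_j,t_j)$ be the parameters of the $j$-th factor, so that $a_j=s_j+t_j$. The four shared indices impose the conditions
\begin{align*}
a_2-a_1&=(1-\theta^2)(t_2-t_1),&a_4-a_1&=(1-\theta)(t_4-t_1),\\
a_3-a_4&=(1-\theta^2)(t_3-t_4),&a_3-a_2&=(1-\theta)(t_3-t_2).
\end{align*}
Computing $a_3-a_1$ in two ways gives $(\theta-\theta^2)(t_1-t_2+t_3-t_4)=0$. Thus $t_1+t_3=t_2+t_4$, and consequently $a_1+a_3=a_2+a_4$. If the latter equation fails, both sides of \eqref{square} vanish. If it holds, put
$$
k=(1-\theta^2)^{-1}(a_2-a_1),\qquad l=(1-\theta)^{-1}(a_4-a_1).
$$
The solutions are then $(t_1,t_2,t_3,t_4)=(t,t+k,t+k+l,t+l)$ with $t$ arbitrary. So the left hand side of \eqref{square} is $\kappa^4C_\psi(k,l)$. The right hand side is $\delta_{k0}+\delta_{l0}$, and the two agree by \eqref{fiducial}.

Proposition \ref{criterion} now yields a quantum group $G$ monoidally equivalent to $SU_q(3)$. Its fundamental representation satisfies the defining relations of $G^\psi$, so $G\subset G^\psi$. Every web is built from cups, caps, the source and its adjoint, and these give intertwiners for $G^\psi$. The comparison principle shows $G=G^\psi$. \qed

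\medskip

The hypotheses are satisfied by a fiducial vector in dimension $7$ found by Appleby \cite{Appleby}. We include the verification.

\begin{cor} \label{seven}
For $q=\sqrt2-1$ the quantum group $SU_q(3)$ is monoidally equivalent to a compact quantum group of Kac type with fundamental representation of dimension $7$.
\end{cor}
\proof Here $N=7$, and we take $\theta=2$. Let $w=\sqrt{1+\sqrt2}$ and $x=-\sqrt2\,w$, and choose $y$ with $|y|=1$ and $y+\overline y=w$. Define
$$
(\psi(0),\dots,\psi(6))=(x,y,y,\overline y,y,\overline y,\overline y).
$$
Then $\psi(2t)=\psi(t)$. We have $x^2=2+2\sqrt2$ and $\|\psi\|^4/8=9+4\sqrt2$. For $k\neq0$ we find
$$
C_\psi(0,0)=x^4+6=18+8\sqrt2,\qquad C_\psi(k,0)=2x^2+5=9+4\sqrt2.
$$
The symmetries $C_\psi(k,l)=C_\psi(l,k)=C_\psi(2k,2l)=\overline{C_\psi(-k,l)}$ reduce the remaining cases to
$$
C_\psi(1,1)=x^2+xw+w^4-3w^2,\qquad C_\psi(1,2)=xw(w^2-2)+w^2-1.
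$$
Both expressions vanish since $w^2=1+\sqrt2$ and $xw=-2-\sqrt2$. So $\psi/\|\psi\|$ is fiducial, and theorem \ref{cyclic} applies. \qed

\medskip

Theorem \ref{cyclic} also applies to the fiducial vector for $N=19$ in \cite{Appleby}, which is constant on the squares and on the nonsquares, with $\theta=7$. Further vectors with this symmetry, in prime dimensions of the form $m^2+3$, are constructed in \cite{ABGHM}.

\section{Applications} \label{secapp}

In this section we derive structural properties of $G_\Psi$ and $G^\psi$ from those of the $q$-deformations.

We shall use the following results on property (T). By work of Arano \cite{Arano}, together with \cite{PV} for the adjoint form, the categories $\Rep(SU_q(3))$ and $\Rep(PSU_q(3))$ have property (T) for $q\in(0,1)$. If $G$ is of Kac type, then $\Rep(G)$ has property (T) iff the dual $\hat G$ has property (T) in the sense of Fima, see \cite{Arano}, \cite{PV}. If in addition $L^\infty(G)$ is an infinite dimensional factor, this is equivalent to property (T) for $L^\infty(G)$, see \cite{Fima}.

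For factoriality we need a lemma. A unitary half-braiding on $X\in\Rep(G)$ is a natural family of unitary intertwiners $d_W:W\otimes X\to X\otimes W$ with $d_{W\otimes W'}=(d_W\otimes1)(1\otimes d_{W'})$. This notion refers only to the category $\Rep(G)$.

\begin{lemma} \label{halfbraiding}
If $X\in\Rep(G_q)$ admits a unitary half-braiding, then $X$ is a multiple of the trivial representation.
\end{lemma}
\proof Let $D_W\in\LH(W\otimes X)$ be $d_W$ followed by the flip. By naturality there is a linear map $\pi:\CC[G_q]\to\LH(X)$ with $(\id\otimes\pi)(u^W)=D_W$ for all $W$. It is a unital $*$-homomorphism since the $d_W$ are multiplicative and unitary.

Let $W$ be the adjoint representation, and work in an eigenbasis of $\rho_W$. Put
$$
t_{ij}=\tr\bigl(\pi(u_{ij}^W)^*\pi(u_{ij}^W)\bigr)/\dim X,\qquad r_{ij}=\rho_i/\rho_j.
$$
Unitarity of $u^W$ shows that $(t_{ij})$ is doubly stochastic. Unitarity of the conjugate representation gives $\sum_jr_{ij}t_{ij}=1$. Hence
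$$
\sum_{i,j}t_{ij}(r_{ij}-1-\log r_{ij})=0.
$$
So $t_{ij}=0$ unless $\rho_i=\rho_j$, which means that $D_W$ commutes with $\rho_W\otimes1$.

Let $E,K\in U_q(\mathfrak{sl}(3))$ be the generators attached to a simple root, with $\Delta(E)=E\otimes K+1\otimes E$. Since $d_W$ is an intertwiner we have
$$
D_W(E\otimes K+1\otimes E)=(K\otimes E+E\otimes1)D_W
$$
on $W\otimes X$. Conjugation by $\rho_W$ fixes $K$ and multiplies $E$ by $q^{\pm2}$. Separating the corresponding components gives $D_W(E\otimes K)=(E\otimes1)D_W$. As $E$ is nonzero on $W$, taking norms shows that $K$ has norm $1$ on $X$. The spectrum of $K$ is positive and invariant under inversion, so $K=1$ on $X$. This holds for both simple roots, and the claim follows. \qed

\begin{theorem} \label{propT}
Let $G$ be of Kac type and monoidally equivalent to $SU_q(3)$ or $PSU_q(3)$ for some $q\in(0,1)$, for instance $G=G_\Psi$ or $G=G^\psi$.
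\begin{itemize}
\item[a)] The discrete quantum group $\hat G$ has property \textup{(T)}.
\item[b)] $L^\infty(G)$ is a $\mathrm{II}_1$ factor with property \textup{(T)}.
\item[c)] The map $K_0(C^{\mathsf f}(G))\to K_0(C^{\mathsf r}(G))$ is not injective. In particular, $\hat G$ is not $K$-amenable.
\item[d)] If $G$ is monoidally equivalent to $SU_q(3)$, then $\hat G$ is torsion-free.
\end{itemize}
\end{theorem}
\proof Part a) follows from the results quoted above. Part d) follows from \cite{Goffeng} and the monoidal invariance of torsion-freeness.

For b) it suffices to show that $L^\infty(G)$ is a factor. Assume that $z\neq0$ is central with $\phi(z)=0$. We first produce such an element in $\CC[G]$. The linear functionals on $\CC[G]$ form the $*$-algebra $\prod_W\LH(W)$ under convolution, where $W$ runs over the irreducibles. The tracial functionals form a $*$-subalgebra which is closed under pointwise limits. It contains $\omega=\phi(z\,\cdot\,)$, and the components of $\omega$ tend to zero in norm by the Plancherel formula. Hence the powers of $\omega^*\omega/\|\omega\|^2$ converge to a nonzero tracial functional with finite support, which vanishes on $1$. This functional has the form $\phi(y\,\cdot\,)$ with $y\in\CC[G]$. Then $y$ is central and nonzero, and $\phi(y)=0$.

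Let $X\subset\CC[G]$ be the finite dimensional space of all slices $(\id\otimes\nu)\Delta(y)$, where $\nu$ is a linear functional. With the coaction $\Delta$ and the inner product $\phi(x^*x')$ it is a representation of $G$. It is not a multiple of the trivial one because it contains $y$.

Let $u=u^W$ be any representation. Since $y$ is central, $\Delta(y)_{23}$ commutes with $u_{12}u_{13}$. That is,
$$
u_{12}^*\Delta(y)_{23}u_{12}=u_{13}\Delta(y)_{23}u_{13}^*.
$$
Slicing the third leg shows $u^*(1\otimes X)u\subset\LH(W)\otimes X$. We may therefore define
$$
c_W:X\otimes W\to W\otimes X,\qquad c_W(x\otimes e_j)=\sum_{i,k}e_i\otimes u_{ki}^*\,x\,u_{kj}.
$$
These maps are natural in $W$, and they satisfy $c_{W\otimes W'}=(1\otimes c_{W'})(c_W\otimes1)$. They are intertwiners: by unitarity of $u$, applying the coaction and $c_W$ to $x\otimes e_j$ in either order gives
$$
\sum_{i,k,l}e_i\otimes u_{ki}^*x_{(1)}u_{kl}\otimes x_{(2)}u_{lj}.
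$$
Moreover, since $\phi$ is a trace and $\overline u$ is unitary,
$$
\langle c_W(x\otimes e_j),c_W(x'\otimes e_l)\rangle=\sum_k\phi(u_{kj}^*x^*x'u_{kl})=\delta_{jl}\,\phi(x^*x').
$$
So the maps $c_W^{-1}$ form a unitary half-braiding on $X$. Transporting it to $\Rep(G_q)$ contradicts lemma \ref{halfbraiding}. This proves b).

By a) and \cite{KS}, there is a central projection $p\in C^{\mathsf f}(G)$ with $xp=\varepsilon(x)p$ for all $x$ and $\varepsilon(p)=1$, where $\varepsilon$ is the counit. The class of $p$ in $K_0$ is nonzero since the counit detects it. By b) the image of $p$ in $L^\infty(G)$ vanishes. This proves c). \qed

\medskip

The duals of $SU_q(3)$ and $PSU_q(3)$ are amenable. So part c) shows that $K$-amenability is not preserved by monoidal equivalence.

We end with a consequence for the lines themselves. A given dimension may contain several SICs which are not unitarily equivalent \cite{ACFW}, but quantum permutations do not distinguish between them.

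\begin{cor}
Let $\Psi$ and $\Psi'$ be SICs in $\CC^N$ with $N\geq4$. Then there are a nonzero unital $C^*$-algebra $C$ and a magic unitary $(w_{ab})$ over $C$ such that $P_a\mapsto\sum_bP'_b\otimes w_{ba}$ defines a $*$-homomorphism $M_N(\CC)\to M_N(\CC)\otimes C$.
\end{cor}
\proof The proof of theorem \ref{main} gives a monoidal equivalence between $G_\Psi$ and $G_{\Psi'}$ which sends $Z_\Psi(f)$ to $Z_{\Psi'}(f)$ for every morphism $f$ in $\W_0$. Let $C$ be its linking algebra \cite{BdRV}. It comes with unitaries in $\LH(Z_\Psi(\epsilon),Z_{\Psi'}(\epsilon))\otimes C$ which are compatible with tensor products and intertwine $Z_\Psi(f)$ with $Z_{\Psi'}(f)$. By \eqref{values}, the unitary for $\epsilon=A$ has the required properties. \qed

\end{document}
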